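\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\i{{\mathrm{i}}}\def\del{\partial}
\def\O{\mathscr{O}}\def\M{\mathscr{M}}\def\E{\mathscr{E}}\def\W{\mathscr{W}}
\def\L{\mathscr{L}}\def\P{\mathscr{P}}\def\IQ{\mathscr{Q}}
\def\m{\mathfrak{m}}\def\shift{\mathbb{S}}
\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}
\def\gr{\mathrm{gr}}\def\RH{\mathrm{RH}}
\def\off{{\mathrm{off}}}\def\diag{{\mathrm{diag}}}

\begin{document}
\title{Riemann--Hilbert correspondence for differential-difference modules}
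\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a linear differential equation in $x$ together with a compatible
difference equation in a parameter $s$, near $x=0$, $s=\infty$.
We prove that, after toric blowing up and ramification, every such system is
sectorially isomorphic to a direct sum of explicit exponential twists of ordinary
flat meromorphic connections. We then prove that systems of this form are
equivalent to Stokes filtered quasi-local systems whose graded parts are equipped
with such connections. This gives the Riemann--Hilbert correspondence left open by
Shamoto, with no goodness or genericity assumption.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Deligne and Malgrange \cite{DMR}, a germ of a linear differential
equation is the same thing as a local system on a circle filtered by growth.
Shamoto \cite{Sh1} proposed a similar description for differential equations which
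have a contiguity relation in a parameter, that is, for compatible systems
\begin{equation}\label{system}
x\del_xY(x,s)=A(x,s)Y(x,s),\qquad Y(x,s+1)=B(x,s)Y(x,s).
\end{equation}
That paper introduces Stokes filtered quasi-local systems and attaches them, under
a goodness assumption, to the integrals $\int e^{-f/x}g^s\omega$ on a curve. It
leaves open the formulation and the proof of a Riemann--Hilbert correspondence.

In this paper, we treat arbitrary systems \eqref{system} with meromorphic
coefficients. We recall what is known in \S\ref{recall}, state the structure
theorem in \S\ref{introA} and the correspondence in \S\ref{introB}, and discuss an
example and the method in \S\ref{example} and \S\ref{method}.

\subsection{Differential equations and difference equations}\label{recall}
For flat connections in two variables, the basic result is the following. Its
formal part is due to Kedlaya \cite{Ke1} and, in the algebraic case, to Mochizuki
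\cite{Mo1}. Its analytic part is due to Sabbah \cite[Chapter II]{Sa1}.

\begin{theorem}[Kedlaya, Mochizuki, Sabbah]\label{KMS}
Take a germ of a flat meromorphic connection on a complex surface. After finitely
many point blowing ups, at each point and after ramification along the polar
divisor, it has on every small sector a horizontal basis
$G\cdot\diag(e^{\omega_i})$, where the $\omega_i$ are meromorphic and $G^{\pm1}$
have moderate growth.\qed
\end{theorem}

On such a blowing up, connections are classified by Stokes filtered local systems
\cite{Mo2,Sa2}. For difference equations in one variable, the asymptotic theory is
classical \cite{Bi,Im,PS}, and the Riemann--Hilbert correspondence was proved by
Shamoto in the mild case \cite{Sh2} and recently in general \cite{Sh3}. To our
knowledge, neither an analogue of Theorem \ref{KMS} nor a correspondence was known
for the systems \eqref{system}.

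\subsection{Sectorial decomposition}\label{introA}
We regard \eqref{system} as a \emph{differential-difference module} $\M$ at the
origin of the $(x,1/s)$-plane. At a point of a toric blowing up, with local
coordinates $(y,z)$, we consider the rank one modules $\E^\varphi$ with solution
$e^\varphi$, where
\[
\varphi=\psi(x)+s\,(m\log y+n\log z)+\beta s
\]
and $\psi$ is a polynomial in a root of $x^{-1}$. We also consider \emph{small
connections}. These are ordinary flat meromorphic connections in two variables,
whose horizontal sections grow more slowly than every $e^{\varepsilon|s|}$ and on
which the shift acts by parallel transport. We call a module \emph{split} if it is
isomorphic on sectors to a finite sum $\bigoplus\E^\varphi\otimes\W_\varphi$ with
$\W_\varphi$ small, through matrices of moderate growth which agree up to
exponentially small terms (Definition \ref{defsplit}).

\begin{theorem}[Theorem \ref{structure}]\label{A}
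For every differential-difference module $\M$, there is a toric modification such
that $\M$ is split, after ramification, at every point over the origin.
\end{theorem}

Thus all turning points of \eqref{system} are turning points of ordinary flat
connections. Together with Theorem \ref{KMS}, this gives the following theorem of
Hukuhara--Turrittin type.

\begin{corollary}\label{HT}
A neighborhood of the origin, with the two axes removed, is covered by the images
of finitely many sectors in surfaces obtained by blowing up and ramification, on
each of which \eqref{system} has a basis of solutions
$G\cdot\diag(g_i^{\,s}e^{\omega_i})$. Here $g_i$ and $\omega_i$ are meromorphic and
$G^{\pm1}$ have moderate growth.
\end{corollary}

\subsection{Riemann--Hilbert correspondence}\label{introB}
The solutions of a split module on sectors form a sheaf $\L$ of modules over the
functions of $q=e^{2\pi\i s}$. It is filtered by growth, with
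$q\L_{\leqslant\varphi}=\L_{\leqslant\varphi+2\pi\i s}$, and it is a Stokes filtered
quasi-local system (Definition \ref{defSt}). Its graded part $\gr_\varphi\L$ is the
local system of $\W_\varphi$. We call such a collection
$(\L,\L_\leqslant,(\W_\varphi))$ a \emph{Stokes datum}.

\begin{theorem}[Theorem \ref{RHthm}]\label{B}
At every point of a toric modification, or of a ramified cover of one, the solution
functor is an equivalence from split modules to Stokes data.
\end{theorem}

The connections $\W_\varphi$ are classified by the theory recalled in
\S\ref{recall}. When they are regular up to fixed rank one twists, as for the good
factors of \cite{Sh1}, they are determined by $\L$. The equivalence is then with
Stokes filtered quasi-local systems alone (Corollary \ref{pure}). Like the
corresponding theorem for good connections, Theorem \ref{B} is a statement about
germs. We do not discuss glueing along the exceptional divisor.

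The paper \cite{Sh1} works at the corner $u=v=0$, where $u=1/s$ and $v=xs$. For
modules of the kind considered there, no further blowing up is needed.

\begin{theorem}\label{C}
Let $\M$ be a module at the corner $u=v=0$. Assume that
\begin{enumerate}
\item for each small $u\neq0$, the exponential factors of the differential equation
at $v=0$ are constant multiples of $1/v$, and that
\item in some frame, $B$ and $B^{-1}$ have no pole along $u=0$.
\end{enumerate}
Then, after taking a root of $v$, the module $\M$ is split, with exponents
$\gamma/x+ns\log v+\beta s$ $(\gamma,\beta\in\C,\ n\in\Q)$.
\end{theorem}

\subsection{An example}\label{example}
The Bessel function $f=J_s(1/x)$ satisfies
\[
(x\del_x)^2f=(s^2-x^{-2})f,\qquad f(x,s+1)=x(s+x\del_x)f(x,s).
\]
One blowing up suffices, with coordinate $v=xs$ on the exceptional curve. Up to
terms $\beta s$, the exponents are $\pm\i/x$ at $v=0$ and $\pm s\log v$ at
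$v=\infty$. At $v=\pm1$ there is a single small connection of rank two. It accounts
for the Airy functions in Olver's expansions \cite{Ol}.

\subsection{Method}\label{method}
We never pass through a formal classification. Instead, we decompose a module on
large sectors in a way which is unique, so that a decomposition made for one of the
two operators is preserved by the other. We then glue the diagonal blocks into new
convergent modules of smaller rank. The last step takes an exact holomorphic
logarithm of the shift on half-planes. This is what produces the convergent
connections $\W_\varphi$.

The tools are adapted from classical ones. They are Sibuya's block diagonalization
\cite{Wa}, Birkhoff's solutions from the right and from the left \cite{Bi},
summation by contour integrals \cite{No,Im}, and glueing of Malgrange--Sibuya type
by a $\bar\del$-argument (cf.\ \cite{Mo2,Sa2}). The definitions in
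\S\ref{stokes} are modelled on \cite{Sh1,Sh2,Sh3}.

\subsection{Notations}
We put $\i=\sqrt{-1}$, $u=1/s$ and $q=e^{2\pi\i s}$. For a block matrix $X$, we
write $X_\diag$ and $X_\off$ for its block diagonal and off-diagonal parts.
Monomials may have negative exponents.

\section{Differential-difference modules}

\subsection{Charts}
\begin{definition}
A \emph{chart} is the germ of $\C^2$ at the origin $o$, with coordinates $(y,z)$, a
divisor $D=\{h=0\}$, and functions $s,x$ of one of the following two types. Here
$a>0$ and $b,c,d\geq0$ are integers.
\begin{itemize}
\item A \emph{corner}: $h=yz$, $s=y^{-a}z^{-b}$, $x=y^cz^d$, with $ad-bc>0$. It is
\emph{marked} if $b=0$.
\item A \emph{smooth chart}: $h=y$, $s=y^{-a}$, $x=x_0y^ce^z$, with $x_0\in\C^*$.
In this case we put $b=0$.
\end{itemize}
\end{definition}

The origin of the $(1/s,x)$-plane and the corner of Theorem \ref{C} are marked
corners. A \emph{cover} of a chart is obtained by taking a root of $y$ and, at a
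corner, a root of $z$. A \emph{toric modification} of a corner is a sequence of
blowing ups at crossing points of the divisor. Each of its points over $o$ is again
a chart in suitable coordinates. A chart obtained by these operations is said to
\emph{lie over} $o$.

Let $\delta$ be the vector field $x\del_x$ at fixed $s$. It is a constant
combination of $y\del_y$ and $z\del_z$ at a corner, and it is $\del_z$ in a smooth
chart. Let $\sigma$ be the map $s\mapsto s+1$ at fixed $x$. It is the flow of a
logarithmic vector field for the time $\log(1+u)$, and hence an automorphism of the
chart.

\subsection{Modules and lattices}
Let $\O=\C\{y,z\}$. A \emph{(differential-difference) module} is a free
$\O[h^{-1}]$-module $\M$ of finite rank with two commuting operators which are
given in a frame by
\[
\nabla Y=\delta Y-AY,\qquad \shift Y=(BY)\circ\sigma^{-1},
\]
where $B$ is invertible. They commute if and only if
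\begin{equation}\label{compat}
\delta B=(A\circ\sigma)B-BA.
\end{equation}
A \emph{solution} is a section with $\nabla Y=0$ and $\shift Y=Y$. Morphisms,
including those defined only on a sector, commute with both operators.

\begin{remark}
A compatible system \eqref{system} with arbitrary meromorphic germs as coefficients
also defines a module. Indeed, consider the curve germs other than the axes along
which $\nabla$ preserves no lattice. They form a finite $\sigma$-stable set. It is
empty, because no such curve is $\sigma$-periodic. Along a curve other than the
axes, $\delta$ is generically transversal, so the stable lattice is unique and
$\shift$ respects these lattices. Their intersection is the module.
\end{remark}

A \emph{lattice along} a component of $D$ is a lattice over the valuation ring of
that component. We shall use the following standard facts.

\begin{enumerate}
\item[(L1)] Given a lattice along each component of $D$, the sections of $\M$ lying
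in all of them form a reflexive, hence free, $\O$-module. This gives a frame in
which every operator preserving these lattices has a holomorphic matrix.

\item[(L2)] Over the fraction field of $\O$, both $\nabla$ and $\shift$ have cyclic
vectors (see \cite[Appendix B]{HS} for $\shift$). Let
$\nabla^pe=\sum_{i<p}a_i\nabla^ie$ for a cyclic vector $e$, and let $\m$ be a
monomial without pole along a given component. Then $\m\nabla$ preserves a lattice
along it if and only if no $\m^{p-i}a_i$ has a pole there. If moreover $\m$ vanishes
there, the reduction of $\m\nabla$ on any stable lattice has characteristic
polynomial $t^p-\sum\m^{p-i}a_it^i$, restricted to the component. The same holds for
$\m\shift$ along $y=0$, for any monomial $\m$ (cf.\ \cite[Chapters 6 and 14]{Ke2}).

\item[(L3)] Let $\m$ be $u$ or a positive power of $x$. If each of $\m\nabla$ and
$\m'\shift$ preserves a lattice along a component, then they preserve a common one.
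It suffices to saturate the second lattice under $\m\nabla$. The same holds with the
pair $\shift^{\pm1}$ in place of $\m'\shift$.

\item[(L4)] Suppose that the monomial $\m$ is holomorphic and vanishes at $o$, and
that $\m A$ is holomorphic. Partition the eigenvalues of $(\m A)(o)$ into groups.
For any $N$, a holomorphic change of frame achieves $(\m A)_\off=O(\m^N)$, and a
formal one achieves $A_\off=0$. Similarly, if $B$ is holomorphic and the eigenvalues
of $B(o)$ are partitioned, we can achieve $B_\off=O(u^N)$. One block diagonalizes by
conjugation and then gains one power at a time by solving a Sylvester equation.
\end{enumerate}

\subsection{Split modules}
Let $T$ be the fiber over $o$ of the real blowing up along $D$. It is a torus or a
circle. A \emph{sector} at $\theta\in T$ is a neighborhood of $\theta$ with the
boundary removed. Germs of holomorphic functions on sectors form a sheaf on $T$, on
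which $\sigma$ acts. We say that a section over an open set $U\subset T$ is
\begin{itemize}
\item \emph{moderate} if it is locally $O(|h|^{-N})$ for some $N$;
\item \emph{negligible} if it is locally $O(|h|^{-N}e^{-\kappa|s|})$ for some $N$
and some $\kappa>0$;
\item \emph{subexponential} if, for each $\theta\in U$ and $\varepsilon>0$, it is
$O(|h|^{-N}e^{\varepsilon|s|})$ on some sector at $\theta$, for some $N$.
\end{itemize}

\begin{definition}
Let $\IQ$ be the local system on $T$ of the functions
\[
\varphi=\psi(x)+s\log\m+\beta s,\qquad\psi(x)=\sum_j\gamma_jx^{-j}.
\]
Here $\beta,\gamma_j\in\C$, and $\m$ is a monomial which is invertible off $D$. The
sum is finite and runs over $j\in\Q_{>0}$ such that $x^js$ is holomorphic and
vanishes at $o$. Let $\E^\varphi$ be the rank one module with $A=\delta\varphi$ and
$B=\exp(\varphi\circ\sigma-\varphi)$. It depends only on the class of $\varphi$ in
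the constant sheaf $\IQ/2\pi\i\Z s$.
\end{definition}

\begin{definition}
A flat meromorphic connection $\W$ with poles in $D$ is \emph{small} if
\begin{enumerate}
\item in some frame, the covariant derivative along $u\xi$ has a holomorphic matrix
for every logarithmic vector field $\xi$, and
\item the horizontal sections of $\W$ and of its dual are subexponential.
\end{enumerate}
\end{definition}

By (1), parallel transport along $\sigma$ has an invertible holomorphic matrix. We
regard $\W$ as a module in this way. Regular singular connections are small.

\begin{definition}\label{defsplit}
We write $\M\sim\M'$ if there are an open cover of $T$ and isomorphisms
$\iota_i\colon\M'\to\M$ on it such that the $\iota_i^{\pm1}$ are moderate and the
$\iota_i-\iota_j$ are negligible. We say that $\M$ is \emph{split} if
\[
\M\sim\bigoplus_\varphi\E^\varphi\otimes\W_\varphi
\]
for finitely many classes $\varphi$, called the \emph{exponents}, and small
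connections $\W_\varphi$.
\end{definition}

The relation $\sim$ is an equivalence relation. Both $\sim$ and splitness are
preserved by direct sums, tensor products and duals. They are also preserved by pull
back to charts lying over $o$. For the last assertion, note that an exponent becomes
in a smooth chart the sum of an element of $\IQ$ and a multiple of $sz$, and that
the latter defines a small connection.

\subsection{Periodic functions}
Let $\P$ be the sheaf on $T$ of functions which are killed by $\delta$ and fixed by
$\sigma$. Its germs are the holomorphic functions of $q$ on a punctured neighborhood
of $0$, on a punctured neighborhood of $\infty$, or on $\C^*$, according as the
direction of $s$ is in the upper half-plane, in the lower half-plane, or real.

\begin{lemma}\label{periodic}
Let $\varphi\in\IQ_\theta$ and $C\in\P_\theta$. Assume that $f=Ce^\varphi$ is
subexponential near $\theta$.
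\begin{enumerate}
\item $f$ is the sum of a constant and a negligible function. The constant is zero
unless $\varphi\in2\pi\i\Z s$.
\item At a marked corner, if $\delta\varphi\neq0$, then there is $\kappa>0$ such
that $f=O(|z|^Ne^{-\kappa|s|})$ at $\theta$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ has the same value at two points $P$ and $P'$, then
$f(P)=f(P')e^{\varphi(P)-\varphi(P')}$. Fix a small $\eta>0$.

Suppose that $\delta\varphi\neq0$. Then $\delta\varphi$ is a unit times $x^{-j}$ for
the largest $j$ in $\psi$, or a nonzero multiple of $s$ if $\psi=0$. Move from $P$
to $P'$ along $\delta$ for a suitable complex time of modulus $\eta$. We obtain
$|f(P)|\leq|f(P')|e^{-\eta|\delta\varphi|/2}$. This proves (1), and also (2) when
$\psi\neq0$, since then $|\delta\varphi|\geq\kappa|s/z|$ at a marked corner.

At a marked corner with $\psi=0$ and $\delta\varphi\neq0$, we have
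$f(y,z)=f(y,z_1)(z/z_1)^{ns}$ with $n\neq0$. If $C\neq0$, letting $z\to0$ shows that
$n\,\Re s$ is bounded below on a sector. Hence $n\,\Re s\geq\kappa|s|$ on a smaller
sector. Taking $|z_1|$ fixed, we obtain (2).

Suppose that $\delta\varphi=0$, so that $\varphi=ms\log s+\beta s$. If $m\neq0$,
move from $s$ to $s\pm\lfloor\eta|s|\rfloor$ at fixed $z$. For one of the signs,
$\Re\varphi$ increases by at least a positive multiple of $|s|\log|s|$. Hence $f$ is
negligible.

Finally let $\varphi=\beta s$. Then $C$ has exponential growth in $s$. So it is
meromorphic at the puncture, or a Laurent polynomial if the direction is real. Write
$f=\sum_kc_ke^{(\beta+2\pi\i k)s}$. In a non-real direction one term dominates the
others, so no term grows exponentially in any direction near $\theta$. Therefore
every non-constant term decays exponentially at $\theta$.
\end{proof}

\subsection{Glueing}
\begin{lemma}\label{glue}
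Let $h'$ be $y$ or $yz$, and take a finite open cover of the fiber over $o$ of the
real blowing up along $h'=0$. Let $g_{ij}=1+O(|h'|^5)$ be a cocycle of holomorphic
matrices on it. Then $g_{ij}=g_ig_j^{-1}$ with $g_i^{\pm1}$ holomorphic and locally
bounded.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\chi_j$ on the fiber and put
$f_i=\sum_j\chi_jg_{ij}$. These matrices are invertible near $o$, and
$f_i=g_{ij}f_j$. The form $\omega=f_i^{-1}\bar\del f_i$ does not depend on $i$ and
satisfies $\bar\del\omega+\omega\wedge\omega=0$. By Cauchy's estimates, it extends
by zero to a form of class $C^2$.

There is an invertible $F$ of class $C^1$ near $o$ with $\bar\del F+\omega F=0$, as
in \cite{KM}. Indeed, we solve the $d\bar z$-component on a small disc by the
Neumann series of the Cauchy transform. In the new frame the $d\bar y$-component is
$C^1$ and holomorphic in $z$, and we solve it in the same way. Put $g_i=f_iF$.
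\end{proof}

Suppose that we are given systems on sectors with $A$ and $B^{\pm1}$ moderate, and
isomorphisms $g_{ij}$ between them as in the lemma. In the frames $g_i$ the matrices
are single-valued and moderate, hence meromorphic. We call the resulting module the
\emph{glued module}.

\section{Three reductions}

We work on a polydisc $|y|,|z|<r$. After a constant change of frame, and for small
$r$, a holomorphic matrix is as close as we like to the diagonal matrix of its
eigenvalues at $o$. We call this \emph{rescaling}. A \emph{cyclic cover} of a circle
is a finite cover by arcs of length less than $\pi$ without triple intersections.

\subsection{The irregular part along $x=0$}
\begin{proposition}\label{first}
Let $\M$ be a module on a marked corner. Let $k>0$ be such that $x^k$ is a monomial
and $x^ks$ is holomorphic, and assume that $x^kA$ is holomorphic. Then
$\M\sim\bigoplus_\gamma\M_\gamma$, where $\gamma$ runs over the eigenvalues of
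$(x^kA)(o)$, and $\M_\gamma$ has a frame in which $x^kA$ is holomorphic with the
single eigenvalue $\gamma$ at $o$. If $B^{\pm1}$ have no pole along $y=0$, the same
holds for each $\M_\gamma$.
\end{proposition}

\begin{proof}
Put $w=x^{-k}$ and note that $yz$ divides $w^{-1}$. For fixed $y$, the differential
equation reads $\del_wY=(\Lambda+R)Y$, where $\Lambda$ has distinct scalar blocks
$\lambda_i=-\gamma_i/k$. By (L4) and rescaling, $R$ is small and
$R_\off=O(w^{-5})$.

Take $\alpha$ with $\Re((\lambda_i-\lambda_j)\i e^{\i\alpha})\neq0$ for $i\neq j$.
Let $\rho(y)$ be the value of $|w|$ on $|z|=r$. The region
$\Re(e^{-\i\alpha}w)>\rho(y)$ is a union of lines of direction $\i e^{\i\alpha}$ in
the variable $w$. On such a line, $\del_w-\mathrm{ad}\,\Lambda$ is invertible on
bounded off-diagonal matrices. Its inverse is the convolution with an exponentially
decaying kernel, so it preserves holomorphy and the bound $O(w^{-5})$. By
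contraction, the equation
\[
\del_wX-[\Lambda,X]=(R+RX)_\off-X(R+RX)_\diag
\]
has a unique small off-diagonal solution $X=O(w^{-5})$. It is holomorphic and
single-valued on the region. In the frame $P_\alpha=1+X$, the matrix $A$ is block
diagonal.

So is $B$. Indeed, by \eqref{compat}, an off-diagonal block of $B$ satisfies on each
line a linear equation whose coefficient is close to $\lambda_i-\lambda_j$. It has
polynomial growth at both ends, so it vanishes.

Take a cyclic cover of the circle of $\arg w$, each arc having its closure in some
$(\alpha-\pi/2,\alpha+\pi/2)$. On an overlap put
$F=P_\alpha^{-1}P_{\alpha'}=1+O(w^{-5})$. The diagonal blocks of $F$ are
isomorphisms between the blocks of the two systems. Let $\M_\gamma$ be the glued
modules. Their frames have the stated properties, because the matrices $g_i^{\pm1}$
of Lemma \ref{glue} are bounded.

An off-diagonal block of $F$ is bounded and satisfies a linear equation as above.
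Comparing its value at $w$ with its value at a suitable point at distance $\eta|w|$,
we see that it is $O(e^{-\kappa|w|})$. Since $s/w$ is bounded, it is negligible.
\end{proof}

\subsection{Bounded modules}\label{bounded}
We call a module \emph{bounded} if $uA$ is holomorphic in some frame. This property
is preserved by pull back, and by twisting with $\E^{s\log\m}$.

Let $\tau$ be the map $s\mapsto s+1$ at fixed $z$. It differs from $\sigma$ by the
flow of $\delta$ for a time $\mathrm{const}\cdot\log(1+u)$. For a bounded module,
parallel transport along this flow has an invertible holomorphic matrix. Thus $\tau$
acts on the module and commutes with $\nabla$, and we may replace $\sigma$ by $\tau$
without changing solutions or morphisms. When $b>0$, the same applies to the map
$\tau'\colon s\mapsto s+1$ at fixed $y$.

\emph{For bounded modules, $B$ will denote the matrix of $\tau$.} We write
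$Y(s+1)=B(s)Y(s)$ and regard $z$ as a parameter. Equation \eqref{compat} holds with
$\tau$ in place of $\sigma$.

If $uA$ and $B$ are holomorphic, then \eqref{compat} shows that $(uA)(o)$ commutes
with $B(o)$. The matrices of $\sigma$, $\tau$ and $\tau'$ at $o$ therefore commute,
and differ by invertible factors $\exp(\mathrm{const}\cdot(uA)(o))$. In particular,
they have the same decomposition into an invertible and a nilpotent part. This
remains so in charts lying over $o$.

\subsection{The logarithm of the shift}
For $|\alpha|<\pi/2$ and $\rho\geq1$, put $H=\{s\mid\Re(e^{-\i\alpha}s)>\rho\}$. For
a holomorphic function $f$ on $H$, put $\|f\|_N=\sup|s^Nf|$.

\begin{lemma}\label{green}
There are linear operators $I_\beta$ and $J$, compatible with restriction to larger
$\rho$ and with bounds independent of $\rho$, which have the following properties.
\begin{enumerate}
\item If $\Re((\beta+2\pi\i k)\i e^{\i\alpha})\neq0$ for all $k\in\Z$, then
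$g=I_\beta f$ satisfies $g(s+1)-e^\beta g(s)=f(s)$ and $\|g\|_5\leq C\|f\|_5$.
\item $g=Jf$ satisfies $\int_s^{s+1}g=f(s)$ and $\|g\|_0\leq C(\|f\|_0+\|f'\|_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the line $\frac12+\i e^{\i\alpha}\R$. In both cases, we define
$g(s)=\int_\ell K(t)f(s-t)\,dt$ for $s\in H+\frac12$.

In (1), change $\beta$ modulo $2\pi\i$ so that
$-2\pi\cos\alpha<\Re(\beta\i e^{\i\alpha})<0$. Take for $K$ a constant multiple of
$e^{\beta t}/(e^{2\pi\i t}-1)$. It decays exponentially at both ends of $\ell$, and
$K(t+1)=e^\beta K(t)$. The residue at $t=0$ gives the equation, for a suitable
constant. We extend $g$ to $H$ by $g(s)=e^{-\beta}(g(s+1)-f(s))$.

In (2), take for $K$ a constant multiple of $\sin^{-2}\pi t$. If $F'=f$, then
$\int_s^{s+1}g=(\int_{\ell-1}-\int_\ell)K(t)F(s-t)\,dt$. By the residue at the double
pole, this is $f(s)$ for a suitable constant. We extend $g$ to $H$ by
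$g(s)=g(s+1)-f'(s)$. The bounds follow from these formulas.
\end{proof}

\begin{proposition}\label{log}
If $uA$ and $B$ are holomorphic and $B(o)$ is invertible, then $\M$ is split, with
exponents of the form $\beta s$.
\end{proposition}

\begin{proof}
Let $e^{\beta_j}$ be the distinct eigenvalues of $B(o)$. By (L4) and rescaling,
$B=\Lambda+R$, where $\Lambda$ has scalar blocks $e^{\beta_j}$, the matrix $R$ is
small, and $R_\off=O(u^5)$. Let $\rho(z)$ be the value of $|s|$ on $|y|=r$. For each
$z$, we work on the copies of $H$ in the $y$-disc, with $\rho$ a fixed multiple of
$\rho(z)$. We take $\alpha$ generic, so that Lemma \ref{green}(1) applies to all
$\beta_i-\beta_j$ with $i\neq j$. Half-planes with $\cos\alpha<0$ are treated in the
same way, using $-s$ and $\tau^{-1}$.

\emph{Step 1: block diagonalization.} By Lemma \ref{green}(1) and contraction, the
equation
\[
X(s+1)\Lambda-\Lambda X(s)=(R+RX)_\off-X(s+1)(R+RX)_\diag
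\]
has an off-diagonal solution $X=O(u^5)$. In the frame $P_\alpha=1+X$, the matrix of
$\tau$ is $\diag(e^{\beta_j}B_j)$. After shrinking $H$, both $B_j-1$ and its
derivative are small.

\emph{Step 2: the logarithm.} For a bounded holomorphic matrix $G$ on $H$, let
$U_G(s)$ be the parallel transport from $s$ to $s+1$ for the equation $Y'=GY$. Write
$U_G=1+\int_s^{s+1}G+Q(G)$. We have
\[
Q(G)'=G(s+1)(U_G-1)-(U_G-1)G(s).
\]
So, on the ball $\|G\|_0\leq\varepsilon$, both $Q(G)$ and $Q(G)'$ are Lipschitz in
$G$ with constant $O(\varepsilon)$. Hence $G\mapsto J(B_j-1-Q(G))$ is a contraction.
Its fixed point $G_j$ satisfies $U_{G_j}=B_j$ and $\|G_j\|_0\leq\varepsilon$, where
$\varepsilon$ is as small as we like.

The fixed points $X$ and $G_j$ are compatible with enlarging $\rho$. Hence they are
holomorphic and single-valued in $(y,z)$. When $b=0$, this includes $z=0$.

\emph{Step 3: flatness.} Work locally in $z$. Let $Y_j$ solve $Y_j'=G_jY_j$, with
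value $1$ at a fixed point, and put $Y=P_\alpha\,\diag(e^{\beta_js}Y_j)$. The
columns of $Y$ are $\tau$-invariant, so $C=Y^{-1}\nabla Y$ is periodic in $s$. Its
blocks satisfy
\[
C_{ij}=O\bigl(|e^{(\beta_j-\beta_i)s}|\,e^{3\varepsilon|s|}\bigr).
\]
Compute the coefficient of $q^k$ in $C_{ij}$ on a horizontal unit segment, and slide
the segment to infinity in one of the directions $\pm\i e^{\i\alpha}$. For small
$\varepsilon$, the coefficient vanishes unless $i=j$ and $k=0$. Therefore $\nabla$
is block diagonal in the frame $P_\alpha$, and commutes with $\del_s-G_j$. The
$j$-th block is thus the tensor product of $\E^{\beta_js}$ with a flat connection.

\emph{Step 4: glueing.} Take a cyclic cover of the circle of $\arg s$, subordinate
to such half-planes, whose overlaps stay away from the real directions. On an
overlap, say in the upper half-plane, put $F=P_\alpha^{-1}P_{\alpha'}=1+O(u^5)$. Let
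$Y_j$ and $\widetilde Y_j$ be fundamental matrices of $\del_s-G_j$ for $\alpha$ and
for $\alpha'$. Then $F_{jj}=Y_jC_j(q)\widetilde Y_j^{-1}$. Since
$C_j=O(e^{3\varepsilon|s|})$, it is holomorphic at $q=0$. Put
\[
F_j^0=Y_jC_j(0)\widetilde Y_j^{-1}.
\]
This does not depend on the choice of $Y_j$ and $\widetilde Y_j$. Choosing them
$\nabla$-horizontal, we see that $F^0_j$ is a morphism of flat connections.

To estimate it, normalize them instead to be $1$ at a point $s_0$ of the overlap,
with $|s_0|$ a fixed multiple of $\rho(z)$. Then $C_j$ is bounded on $[s_0,s_0+1]$,
uniformly in $z$. By the Schwarz lemma,
$C_j(q)-C_j(0)=O(e^{-2\pi\Im(s-s_0)})$. As $|s|/\rho(z)\to\infty$ when $y\to0$, we
obtain $F^0_j-F_{jj}=O(e^{-\kappa|s|})$, uniformly in $z$.

Thus $F_j^0=1+O(u^5)$. Apply Lemma \ref{glue} along the divisor $u=0$. We obtain a
flat meromorphic connection $\W_j$, with a frame in which $uA$ and the matrix $G$ of
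$\del_s$ are holomorphic.

\emph{Step 5: $\W_j$ is small.} The eigenvalues of $G(o)$ have modulus at most
$\varepsilon$, and $\exp G(o)$ is unipotent. So $G(o)$ is nilpotent. Given
$\varepsilon'>0$, there are a norm and $r'>0$ such that $|G|\leq\varepsilon'$ for
$|y|,|z|\leq r'$. On $|y|=r'$, with bounded arguments, Gronwall's inequality in the
variable $z$ shows that a horizontal section is moderate if $b=0$, and is
$\exp O(|z|^{-b})$ if $b>0$. In the second case $|z|^{-b}=o(|s|)$ as $y\to0$.
Transport along $\del_s$ from $|y|=r'$ costs at most $e^{\varepsilon'|s|}$. The same
argument applies to the dual.

Finally, the $P_\alpha$ give local isomorphisms from
$\bigoplus\E^{\beta_js}\otimes\W_j$ to $\M$. The diagonal blocks of their transition
matrices differ from $1$ by negligible terms, by Step 4. The off-diagonal blocks are
negligible by Lemma \ref{periodic}.
\end{proof}

\subsection{Dominated shifts}
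\begin{proposition}\label{dominated}
Assume that $uA$ and $B$ are holomorphic. Let $p_1$ and $p_0$ be the ranks of the
invertible and the nilpotent part of $B(o)$. There are modules $\M_1,\M_0$ of ranks
$p_1,p_0$ with the following properties.
\begin{enumerate}
\item They have frames in which $uA$ and the matrices $B_1,B_0$ of $\tau$ are
holomorphic, $B_1(o)$ is invertible, and $B_0(o)$ is nilpotent. If $B^{-1}$ has no
pole along $y=0$, neither has $B_0^{-1}$.
\item On every chart lying over $o$ on which $\M_1$ and $\M_0$ are split with
$\psi=0$ in all exponents, we have $\M\sim\M_1\oplus\M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two subbundles.} Write $B=(B_{ij})_{i,j\in\{1,0\}}$, acting on vectors
$(\xi_1,\xi_0)$. By (L4) and rescaling, $B_{11}^{-1}$ is bounded, $B_{00}$ is small,
and $B_\off=O(u^5)$. The graphs $V_+=\{\xi_1=Z_+\xi_0\}$ and
$V_-=\{\xi_0=Z_-\xi_1\}$ are $\tau$-invariant if
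\begin{align*}
Z_+(s)&=(B_{11}-Z_+(s+1)B_{01})^{-1}(Z_+(s+1)B_{00}-B_{10}),\\
Z_-(s+1)&=(B_{01}+B_{00}Z_-(s))(B_{11}+B_{10}Z_-(s))^{-1}.
\end{align*}
Both right hand sides are contractions. Hence there is a unique small solution
$Z_\pm=O(u^5)$ on the set of points whose ray $s\pm\R_{\geq0}$ stays in the
polydisc. It is holomorphic and single-valued. So $V_+$ is defined in the directions
$\arg s\neq\pi$, and $V_-$ in the directions $\arg s\neq0$.

These subbundles are horizontal. Indeed, in the frame adapted to $V_+$, let $A_{10}$
be the block of $A$ which maps $V_+$ to the quotient, and let $B_0,B_1$ be the
diagonal blocks of $\tau$. By \eqref{compat}, $A_{10}(s)=B_1^{-1}A_{10}(s+1)B_0$.
Since $A_{10}=O(s)$, iteration gives $A_{10}=0$. The case of $V_-$ is symmetric.

In the non-real directions, the natural isomorphisms $V_+\to\M/V_-$ and
$V_-\to\M/V_+$ have matrices $1+O(u^5)$. Let $\M_0$ and $\M_1$ be the modules glued
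from them along $u=0$. They satisfy (1).

\emph{Step 2: a splitting in the real directions.} We now work on a chart as in (2).
In the non-real directions, $\M=V_-\oplus V_+$ gives the required isomorphism. Take
$\theta\in T$ with $\arg s=0$. The case $\arg s=\pi$ is symmetric. For
$|\arg s|<2\pi/3$, we have an exact sequence
\[
0\longrightarrow\M_0\longrightarrow\M\longrightarrow\M_1\longrightarrow0.
\]
By a splitting we mean a section of it which commutes with both operators. We record
it by its component $X\colon\M_1\to\M_0$ in a bounded frame adapted to $V_+$. The
bundle $V_-$ gives bounded splittings $X_\uparrow$ and $X_\downarrow$ in the upper
and the lower directions.

For fixed $s$, the horizontal sections of the sequence, continued along $\delta$,
form an affine space. The shift identifies the spaces for $s$ and $s+1$. We obtain a
holomorphic affine bundle on $\C^*_q$. Its vector bundle $\mathscr H$ is the bundle
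of solutions of $\mathrm{Hom}(\M_1,\M_0)$, and $X_\uparrow,X_\downarrow$ are sections
near $q=0,\infty$.

The module $\mathrm{Hom}(\M_1,\M_0)$ is split. At a point of $T$ with
$\arg s=\pm\pi/2$, it therefore has a basis of solutions of the form $e^\varphi$
times a subexponential section, with $\varphi=s\log\m+\beta s$. Use these two bases
to extend $\mathscr H$ to $\mathbb P^1$. We have
$H^1(\mathbb P^1,\mathscr H(K[0]+K[\infty]))=0$ for large $K$. Hence there is a
splitting $X$ over all of $\C_q^*$ such that $X-X_\uparrow$ and $X-X_\downarrow$ have
meromorphic coefficients in these bases. The factor $|\m|^{\Re s}$ is moderate when
$\Re s$ is bounded. It follows that
\begin{equation}\label{strip}
|X|\leq C|h|^{-N}e^{C|s|}\qquad\text{for }0\leq\Re s\leq1,\text{ near }o.
\end{equation}
At a corner, this is first obtained for $\arg z$ in a small interval. It extends to
any bounded interval, because transport along $\delta$ for a bounded time costs
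$e^{O(|s|)}$.

\emph{Step 3: $X$ is moderate at $\theta$.} We have
$X\circ\tau=B_0XB_1^{-1}+O(1)$, and similarly for $\tau'$ if $b>0$. By
\S\ref{bounded}, the linear parts of these recursions are commuting nilpotent
operators at $o$. Choose $\varepsilon<\min(\frac12,e^{-2C})$, with $C$ as in
\eqref{strip}. There are a norm and a small $r'>0$ such that both have norm at most
$\varepsilon$ for $|y|,|z|\leq2r'$.

Start from a point $P$ with $|\arg s|\leq\pi/4$ and $|y|,|z|<r'$. Apply $\tau^{-1}$
as long as $\Re s\geq1$ and $|y|<r'$. If $b>0$, then apply $\tau'^{-1}$ as long as
$\Re s\geq1$ and $|z|<r'$. Along the way, $|s|$ decreases, $|h|$ increases, and the
arguments stay bounded. If we stop at $P'$ after $j$ steps, then
\[
|X(P)|\leq O(1)+\varepsilon^j|X(P')|.
\]
If $\Re s(P')<1$, then $j\geq|s(P)|/2$, and \eqref{strip} gives a moderate bound.
Otherwise $|y(P')|\geq r'$, and also $|z(P')|\geq r'$ if $b>0$. Then $P'$ stays in a
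compact set on which $X$ is holomorphic, except that $z$ may tend to $0$ at a marked
corner. In that case $s(P')$ is bounded and $\nabla$ has a logarithmic pole at
$z=0$, so $X(P')=O(|z|^{-N})$. Hence $X$ is moderate.

The difference of two moderate splittings satisfies the homogeneous recursion.
Iterating it $\lfloor\eta|s|\rfloor$ times, we see that the difference is
negligible. This proves (2).
\end{proof}

\section{Sectorial decomposition}

We call a module \emph{potentially split} if there is a toric modification such
that, at each point over $o$, the module is split on a cover. For a smooth chart, no
modification is allowed. Toric modifications correspond to subdivisions of a
quadrant by rational rays, and splitness is preserved by pull back. So the property
may be checked after a cover, or at all points of a toric modification. It is
preserved by $\sim$, by direct sums, and by twisting with $\E^\varphi$.

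\subsection{The bounded case}
\begin{lemma}\label{leading}
Let $\M$ be bounded. Consider the following property: on a cover, there are a
monomial $\m$ and a frame such that $uA$ and $\m B$ are holomorphic and $(\m B)(o)$
is not nilpotent. It holds on every smooth chart. For a corner, it holds at all
corners of a suitable toric modification.
\end{lemma}

\begin{proof}
By \S\ref{bounded}, we may use either $\sigma$ or $\tau$. Take a cyclic vector $e$
for $\shift$, with $\shift^pe=\sum a_i\shift^ie$.

In the case of a corner, subdivide along the normals of finitely many Newton
polygons. At every new corner, the vectors $\shift^ie$ then form a frame, and each
nonzero $a_i$ is a monomial times a unit. After a further subdivision and a cover,
the monomial parts of the $a_i^{1/(p-i)}$ are totally ordered by divisibility. So
there is a monomial $\m$ such that all $\m^{p-i}a_i$ are holomorphic and one of them
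is a unit. The vectors $(\m\shift)^ie$ span a lattice stable under $\m\shift$. We
conclude by (L3), (L1) and (L2).

In a smooth chart, (L1)--(L3) give, on a cover, a monomial $\m$ and a frame such that
$uA$ and $\m B$ are holomorphic and $(\m B)(0,z)$ is not identically nilpotent.
Twisting by $\E^{s\log\m}$, we may assume that $\m=1$. Let $\Delta(z)$ be the product
of the nonzero eigenvalues of $B(0,z)$ over the field $\C(\{z\})$. It is a
coefficient of the characteristic polynomial up to sign, so it suffices to show that
$\Delta(0)\neq0$.

Over $\C(\{z\})[[y]]$, we split $B$ as in (L4) into an invertible block $B_1$ and a
topologically nilpotent block. By \eqref{compat} and iteration, $A$ is then block
diagonal too. Let $A_1$ be its first block. Again by \eqref{compat},
\[
\del_z\log\det B_1=(\mathrm{tr}A_1)\circ\tau-\mathrm{tr}A_1
\equiv\mathrm{tr}(uA_1)\pmod y.
\]
So $\Delta'/\Delta$ is a sum of eigenvalues of the original holomorphic matrix
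$(uA)(0,z)$. It is therefore bounded at $z=0$, and $\Delta(0)\neq0$.
\end{proof}

\begin{proposition}\label{boundedsplit}
A bounded module is potentially split, with $\psi=0$ in all exponents.
\end{proposition}

\begin{proof}
We use induction on the rank. By Lemma \ref{leading} and a twist, we may assume that
$uA$ and $B$ are holomorphic and that $B(o)$ is not nilpotent. If $B(o)$ is
invertible, Proposition \ref{log} applies. Otherwise take $\M_1$ and $\M_0$ as in
Proposition \ref{dominated}. The first is split by Proposition \ref{log}, and the
induction hypothesis applies to the second. We conclude by Proposition
\ref{dominated}(2).
\end{proof}

\subsection{The general case}
Let $\M$ be a module on a marked corner. Its \emph{slope} is the least rational
number $k\geq0$ such that, on a cover, $x^k\nabla$ preserves a lattice along $z=0$.
The next lemma says that growth faster than $e^{O(|s|)}$ can only come from the
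irregular singularity at $x=0$. The existence of the shift is essential here.

\begin{lemma}\label{slope}
On a cover, $u\nabla$ or $x^k\nabla$ preserves a lattice along $y=0$.
\end{lemma}

\begin{proof}
Suppose not. By (L2), on a cover, there is $m>\max(a,ck)$ such that $y^m\nabla$
preserves a lattice along $y=0$ and its reduction has an eigenvalue $\eta(z)\neq0$.
Let $K$ be a finite extension of $\C(\{z\})$ containing all the eigenvalues. Over
$K((y))$, the generalized eigenspace of $\eta$ lifts to a unique $\nabla$-stable
direct summand, say of rank $\nu$. Since $\sigma$ acts trivially on leading terms,
this summand is $\shift$-stable.

Let $A'=\nu\eta y^{-m}+\cdots$ and $B'$ be the coefficients of its determinant. By
\eqref{compat},
\[
A'\circ\sigma-A'=\delta B'/B'\in K[[y]].
\]
The term of order $a-m<0$ on the left is $\nu u\cdot s\del_s(\eta y^{-m})$, where
the derivative is taken at fixed $x$. It must vanish. Hence $c>0$ and
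$\eta y^{-m}=\gamma x^{-k'}$, with $\gamma\in\C^*$ and $k'=m/c>k$.

By (L1), on a cover, there is a frame in which $x^{k'}A$ is holomorphic. By (L2),
this matrix is nilpotent on $z=0$ and has the eigenvalue $\gamma$ on $y=0$. This is
a contradiction at $o$.
\end{proof}

\begin{theorem}\label{structure}
Every module on a marked corner is potentially split.
\end{theorem}

\begin{proof}
If $k=0$, the module is bounded by Lemma \ref{slope} and (L1), and Proposition
\ref{boundedsplit} applies. Let $k>0$.

If $ck<a$, subdivide the quadrant by the ray along whose divisor $x^k$ and $u$ have
the same order. Apply Lemma \ref{slope} to the given marked corner and to the new
one. It shows that $u\nabla$ preserves lattices along $y=0$ and along the new
divisor. By (L2), this property depends only on the valuation. So the module is
bounded on the corner between these two divisors and at the smooth points of the new
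divisor, and Proposition \ref{boundedsplit} applies there. It remains to treat the
new marked corner. Thus we may assume that $ck\geq a$. This reduction, like taking a
root of $y$, does not change $d$.

By Lemma \ref{slope} and (L1), on a cover, $x^kA$ is holomorphic in some frame. Its
characteristic polynomial on $z=0$ is $\sigma$-invariant by (L2), and hence has
constant coefficients. By the minimality of $k$, its roots are not all zero. If it
has several roots, we conclude by Proposition \ref{first} and induction on the rank.

Suppose that it has a single root $\gamma$. Then the coefficient $a_{p-1}$ in (L2)
has a pole of order exactly $dk$ along $z=0$. So $dk$ is an integer, and no root of
$z$ was needed. Twisting by $\E^{\gamma x^{-k}/k}$ lowers the slope. As the positive
integer $dk$ decreases each time, this case occurs only finitely many times in
succession.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HT}]
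At each point over the origin, apply Theorem \ref{KMS} to the connections
$\W_\varphi$. Multiply their horizontal bases by $e^\varphi$ and apply the local
isomorphisms of Definition \ref{defsplit}. The fibers of blowing ups, of covers and
of real blowing ups are compact, so finitely many sectors suffice.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Here $(y,z)=(u,v)$ and $x=uv$. We call a module \emph{mild} if it satisfies condition
(2) of the theorem.

By (1), the slope is $0$ or $1$. In the second case, Lemma \ref{slope}, (L3) and
(L1) give a frame in which $xA$ is holomorphic and $B^{\pm1}$ have no pole along
$u=0$. Proposition \ref{first} gives $\M\sim\bigoplus\M_\gamma$ with $\M_\gamma$
mild. For fixed $u$, both sides have the same exponential factors at $v=0$, since
these are determined by the growth of horizontal sections. Hence
$\M_\gamma\otimes\E^{\gamma/x}$ has slope $0$. We may therefore assume that $\M$ is
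bounded and mild, and we use induction on the rank.

The eigenvalues of the residue along $v=0$ are algebraic over $\C(\{u\})$, and their
classes modulo $\Z$ are permuted by $s\mapsto s+1$. Hence they have the form $ns+e$
with $n\in\Q$ and $e\in\C$. Put $v=z^d$, so that all $n$ become integers for the
residue with respect to $z\del_z$.

Over $\C(\{u\})((z))$, the module is a direct sum indexed by $n$. Each summand has a
unique logarithmic lattice whose exponents satisfy $0\leq\Re e<1$. The shift changes
its exponents by $n$. So $z^{-n}B$ is invertible on this lattice, by uniqueness.
Twisting by a power of $\E^{s\log z}$, we may assume that the least $n$ is $0$.

Take the sum of these lattices along $z=0$. Along $u=0$, take a lattice stable under
$u\nabla$ and $\shift^{\pm1}$. In the frame given by (L1), $uA$ and $B$ are
holomorphic, and $\det B$ is a unit times a power of $z$.

The eigenvalues of $(uA)(o)$ are the numbers $n/d$. Split $A$ accordingly over
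$\C[[u,z]]$, by (L4). Equation \eqref{compat} shows, by induction on the power of
$u$, that $B$ is block diagonal as well. The determinant of its block for $n=0$
divides $\det B$ and is nonzero modulo $z$. So it is a unit, and $B(o)$ is not
nilpotent.

We conclude by Propositions \ref{log} and \ref{dominated}, since $\M_0$ is again
bounded and mild.\qed

\section{Stokes filtered quasi-local systems}\label{stokes}

\subsection{Stokes filtrations}
Fix a chart. For a local section $\varphi$ of $\IQ$, we filter the free $\P$-module
$\P e^\varphi$ by
\[
(\P e^\varphi)_{\leqslant\chi}
=\{Ce^\varphi\mid Ce^{\varphi-\chi}\text{ is subexponential}\}\qquad(\chi\in\IQ).
\]

\begin{definition}\label{defSt}
A \emph{Stokes filtered quasi-local system} is a $\P$-module $\L$ on $T$, with
subsheaves $\L_{\leqslant\chi}$ indexed by the local sections of $\IQ$, which is
locally isomorphic to a finite direct sum of filtered modules $\P e^\varphi$.
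Morphisms are $\P$-linear maps preserving these subsheaves.
\end{definition}

The coefficient ring in \cite{Sh1} is $\C[q^{\pm1}]$. Arbitrary germs need
transcendental functions of $q$, as they already do in one variable \cite{Sh2}.

Let $\L_{<\chi,\theta}$ be the sum of the $\L_{\leqslant\chi+\beta s,\theta}$ over
those $\beta$ for which $\Re(\beta s)<0$ in the direction $\theta$. Put
$\gr_\chi\L=\L_{\leqslant\chi}/\L_{<\chi}$. By Lemma \ref{periodic},
$\gr_\chi(\P e^\varphi)$ is $\C e^\chi$ if $\chi-\varphi\in2\pi\i\Z s$, and is zero
otherwise. Multiplication by $q$ identifies $\gr_\chi$ with $\gr_{\chi+2\pi\i s}$.
So each class $\varphi\in\IQ/2\pi\i\Z s$ gives a local system $\gr_\varphi\L$ of
vector spaces on $T$.

\begin{definition}
A \emph{Stokes datum} is a Stokes filtered quasi-local system $\L$ together with,
for each class $\varphi$, a small connection $\W_\varphi$ and an isomorphism of its
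local system with $\gr_\varphi\L$. A morphism is a morphism $f$ of Stokes filtered
quasi-local systems such that each $\gr_\varphi f$ comes from a morphism of
meromorphic connections.
\end{definition}

Consider locally a $\P$-linear map
$f\colon\bigoplus\P e^\varphi\otimes L_\varphi\to\bigoplus\P e^\chi\otimes L'_\chi$,
where $L_\varphi,L'_\chi$ are vector spaces and one representative is fixed in each
class. Let $C_{\chi\varphi}$ be its periodic matrices, and put
\[
t(f)=(C_{\chi\varphi}e^{\chi-\varphi})_{\chi,\varphi}.
\]
Then $t(fg)=t(f)t(g)$, and $f$ is filtered if and only if $t(f)$ is subexponential.
In that case Lemma \ref{periodic} gives
\begin{equation}\label{graded}
t(f)=\gr f+(\text{negligible}).
\end{equation}
Suppose that $L_\varphi$ and $L'_\chi$ are the spaces of horizontal sections of small
connections, with block diagonal fundamental matrices $Y$ and $Y'$. Then $f$ defines
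the sectorial morphism $Y't(f)Y^{-1}$ from $\bigoplus\E^\varphi\otimes\W_\varphi$ to
$\bigoplus\E^\chi\otimes\W'_\chi$, and every sectorial morphism is of this form.
Multiplication by $Y^{\pm1}$ and $Y'^{\pm1}$ preserves subexponential terms and
negligible terms.

\subsection{Riemann--Hilbert correspondence--Statement}
For a module $\M$, let $\L(\M)$ be the sheaf of its solutions on $T$. Let
$\L_{\leqslant\chi}(\M)$ consist of the solutions $Y$ such that $e^{-\chi}Y$ is
subexponential.

Suppose that $\M\sim\bigoplus\E^\varphi\otimes\W_\varphi$. The local isomorphisms
$\iota_i$ show that $\L(\M)$ is a Stokes filtered quasi-local system. They differ by
negligible terms, so they all give the same identification of $\gr_\varphi\L(\M)$
with the local system of $\W_\varphi$. We obtain a Stokes datum $\RH(\M)$.

A morphism of split modules gives a filtered map $f$ for which $Y't(f)Y^{-1}$ is
moderate. By \eqref{graded}, the single-valued horizontal map $Y'(\gr f)Y^{-1}$ is
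moderate, hence meromorphic. So $f$ is a morphism of Stokes data. Applied to the
identity, this shows that $\RH(\M)$ is independent of all choices, up to a canonical
isomorphism.

\begin{theorem}\label{RHthm}
On every chart, the functor $\RH$ is an equivalence from the category of split
modules to the category of Stokes data.
\end{theorem}

By descent, the modules which become split on a given cover correspond to the Stokes
data on that cover which are equivariant under its Galois group.

\subsection{Riemann--Hilbert correspondence--Proof}
\subsubsection{Full faithfulness}
A basis of solutions is a holomorphic frame on a sector. So a morphism
$f\colon\RH(\M)\to\RH(\M')$ extends uniquely to a holomorphic map of bundles off $D$
which commutes with both operators. In the local models, it is the sum of the
meromorphic map $Y'(\gr f)Y^{-1}$ and a negligible term, by \eqref{graded}. It is
therefore moderate, and hence meromorphic.

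\subsubsection{Essential surjectivity away from marked corners}
Take a Stokes datum and put $\E=\bigoplus\E^\varphi\otimes\W_\varphi$. Choose local
filtered isomorphisms $\L(\E)\to\L$ which induce the given identifications on the
graded parts. Their transition maps $g_{ij}$ form a cocycle of sectorial
automorphisms of $\E$. By \eqref{graded}, each $g_{ij}-1$ is negligible.

If the chart is not a marked corner, then $s$ has a pole along every component of
$D$. So negligible terms are $O(|h|^5)$. The module $\M$ glued by Lemma \ref{glue}
satisfies $\M\sim\E$ and has the given Stokes datum.

\subsubsection{Marked corners: reduction to one group}
Divide the exponents into groups according to the value of $\delta\varphi$. For a
filtered map $f$, the blocks of $t(f)$ between different groups are
$O(|z|^Ne^{-\kappa|s|})$ for all $N$, by Lemma \ref{periodic}(2). The blocks within a
group are functions of $s$ alone. A product of two blocks which leaves a group and
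returns to it has both properties, and so vanishes.

Hence the parts of the $g_{ij}$ which are diagonal with respect to the groups form a
cocycle. This defines one Stokes datum for each group. Suppose that each of them
comes from a split module, and let $\M'$ be the direct sum of these modules. Then
$\L$ is obtained from $\L(\M')$ by a cocycle which differs from $1$ only in blocks
between different groups. This cocycle is $1+O(|h|^5)$ and differs from $1$ by
negligible terms, so Lemma \ref{glue} finishes the proof.

We may therefore assume that there is one group. After a twist, all exponents are
functions of $s$ alone.

\subsubsection{Marked corners: the monodromy}
Filtered maps between the local models are now independent of $\arg z$. So $\L$
amounts to a filtered object $\mathscr V$ on the circle of $\arg y$, together with a
filtered automorphism $\mu$, the monodromy in $\arg z$. In a local splitting of
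$\mathscr V$, put $t=t(\mu)$ and $t_0=\gr\,\mu$. We claim that the splitting can be
chosen so that $t=t_0$.

We first show that $t(s)$ is conjugate to $t_0$ for each large $s$. Let
$\mathscr R_\varphi$ be the regular singular connection in the variable $y$ with
local system $\gr_\varphi\mathscr V$. Glue
$\bigoplus\E^\varphi\otimes\mathscr R_\varphi$ by the cocycle of $\mathscr V$, using
Lemma \ref{glue} in one variable. On the resulting meromorphic bundle, $\mu$ is
moderate and hence meromorphic. Let $P$ be a polynomial, and let $\nu$ be the rank of
$P(t_0)$. Then $\bigwedge^{\nu+1}P(\mu)$ is meromorphic and negligible, so it is
zero. As $t(s)\to t_0$, the rank of $P(t(s))$ is exactly $\nu$ for large $s$.
Finitely many such ranks determine the Jordan form.

Next choose a projection $\mathrm{pr}$ onto the image of $\mathrm{ad}\,t_0$, and a
right inverse $R$ of $\mathrm{ad}\,t_0$ on that image. Since $t_0$ is block diagonal,
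we can choose them so that they preserve each block. Solve
\[
X=-R\,\mathrm{pr}\bigl((t-t_0)(1+X)\bigr)
\]
by a Neumann series. Then $g=1+X$ satisfies $\mathrm{pr}(tg-gt_0)=0$. The solutions
of this linear equation form a space of the same dimension as the centralizer of
$t_0$. So do the solutions of $tg=gt_0$, because $t$ is conjugate to $t_0$. Hence
$tg=gt_0$.

The $(\chi,\varphi)$-block of each term of the series is a periodic matrix times
$e^{\chi-\varphi}$, and $X$ is negligible. Thus $g$ comes from a filtered
automorphism which induces the identity on the graded parts. This proves the claim.

\subsubsection{End of the proof}
By the claim, we may choose the isomorphisms $\L(\E)\to\L$ on products of an arc in
$\arg y$ with the whole circle in $\arg z$. The $g_{ij}$ are then single-valued in
$z$.

Each $\W_\varphi$ is regular along $z=0$, and its exponents there are constant by
flatness. By (L1), choose a frame which along $z=0$ spans Deligne's lattice
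\cite{De}, with real parts of the exponents in $[0,1)$. Single-valued horizontal maps
preserve these lattices. So $g_{ij}$ is holomorphic across $z=0$.

On a small circle $|z|=r$, we have $g_{ij}-1=O(e^{-\kappa|s|})$. By the maximum
principle, the same holds inside. Lemma \ref{glue} with $h'=y$ now gives the required
module. This completes the proof of Theorem \ref{RHthm}.\qed

\subsection{Good factors}
\begin{corollary}\label{pure}
Fix finitely many distinct classes $\varphi$, and for each of them a small connection
$\mathscr N_\varphi$ of rank one. Consider the modules
$\M\sim\bigoplus\E^\varphi\otimes\mathscr N_\varphi\otimes\mathscr R_\varphi$ with
$\mathscr R_\varphi$ regular singular. The functor
$\M\mapsto(\L(\M),\L_\leqslant(\M))$ is an equivalence from these modules to the
Stokes filtered quasi-local systems whose graded parts vanish outside these classes.
\end{corollary}

\begin{proof}
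Regular singular connections are equivalent to local systems on $T$ \cite{De}. So
$\gr_\varphi\L$ determines $\mathscr R_\varphi$ functorially, and Theorem
\ref{RHthm} applies.
\end{proof}

\begin{remark}
At the corner $u=v=0$, an exponent $u^{-1}(n\log v+f(v)/v)$ of \cite{Sh1}, with $f$
holomorphic, is the sum of $f(0)/x+ns\log v+f'(0)s\in\IQ$ and a term $s\cdot O(v)$.
The latter defines a small connection of rank one. The members of a good factor have
distinct pairs $(f(0),n)$, so they give distinct classes. Corollary \ref{pure} is
thus the analogue of the Deligne--Malgrange theorem for the good factors of
\cite{Sh1}. Theorems \ref{A} and \ref{B} extend it to all modules.
\end{remark}

\end{document}
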